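\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,pifont,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}

\begin{document}

\title{Spiral Minimal Products from One Planar Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of the existence theorem of Li and Zhang for spiral minimal products in spheres.
The idea is to project the generating curve $\gamma\subset\mathbb S^3$ radially onto the cylinder $\mathbb S^1\times\C$ and to use the angle of the cylinder as time.
Minimality then becomes one unconstrained equation for a plane curve.
A single inequality shows that every solution exists for all time, and the three types of products are read off from the initial velocity.
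No gluing, quadrature or analysis of an effective potential is needed.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}

Throughout, $\mathbb S^n$ is the unit sphere of $\R^{n+1}$, and $\langle\cdot,\cdot\rangle$ is the real Euclidean inner product, also on complex spaces.
Two minimal immersions into spheres, scaled by suitable constants, combine into a minimal immersion of the product manifold, see \cite{Xin,CH,TZ}.
Li and Zhang \cite{LZ} gained one more dimension by letting the two coefficients move along a curve in $\mathbb S^3\subset\C^2$.
We first recall their setting.

\begin{defn}
An immersion $f:M\to\mathbb S^{2m+1}\subset\C^{m+1}$ is $\mathscr C$-totally real if $\langle if,df(X)\rangle=0$ for all $X\in TM$.
\end{defn}

\begin{defn}
For immersions $f_j:M_j^{k_j}\to\mathbb S^{2m_j+1}$, $j=1,2$, and an immersed curve $\gamma=(\gamma_1,\gamma_2):\R\to\mathbb S^3$, put
\[
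G_\gamma:\R\times M_1\times M_2\longrightarrow\mathbb S^{2m_1+2m_2+3},\qquad
G_\gamma(t,x,y)=\big(\gamma_1(t)f_1(x),\,\gamma_2(t)f_2(y)\big).
\]
A minimal immersion of this form is a spiral minimal product.
Its magnitudes are steady if $|\gamma_1|$ and $|\gamma_2|$ are constant, and varying if not.
It is doubly spiral if both of $\arg\gamma_1$, $\arg\gamma_2$ are nonconstant, and singly spiral if exactly one is.
\end{defn}

To avoid counting trivial modifications, we regard $G_\gamma$ and $G_{\hat\gamma}$ as \emph{geometrically the same} if
$G_{\hat\gamma}(t,x,y)=A\,G_\gamma(h(t),x,y)$
for an isometry $A$ of the target sphere and a diffeomorphism $h$ of $\R$.
Otherwise they are \emph{geometrically distinct}.

Our purpose is to reprove the main theorem of Li and Zhang, \cite[Theorem 1.5]{LZ}, in the following form.

\begin{thm}\label{main}
Let $f_j:M_j^{k_j}\to\mathbb S^{2m_j+1}$, $j=1,2$, be $\mathscr C$-totally real minimal immersions with $k_1+k_2\geq1$.
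Then each of the following types contains uncountably many pairwise geometrically distinct spiral minimal products $G_\gamma$:
\begin{itemize}
\item[\ding{172}] doubly spiral, with steady magnitudes;
\item[\ding{173}] doubly spiral, with varying magnitudes;
\item[\ding{174}] singly spiral, with varying magnitudes.
\end{itemize}
The curves $\gamma$ can be taken real analytic and of infinite length in both directions, and such that $G_\gamma$ is complete whenever $f_1$ and $f_2$ are.
\end{thm}

Here is the plan of the proof. We look for $\gamma$ in the form
\begin{equation}\label{ansatz}
\gamma=\frac{z}{|z|},\qquad z(t)=\big(e^{it},\,u(t)\big),
\end{equation}
where $u$ is a plane curve. Then $G_\gamma$ is minimal exactly when
\begin{equation}\label{ode}
u''+u=\frac{Q}{1+|u|^2}\left(\frac{k_2}{|u|^2}-k_1\right)u,
\qquad
Q=1+|u|^2+|u'|^2+\langle iu,u'\rangle^2 .
\end{equation}
Along a solution, $Q$ is a constant multiple of $|\gamma_1|^{2k_1}|\gamma_2|^{2k_2}$, and this traps $(u,u')$ in a compact set.
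Circular motions of $u$ about the origin give Type \ding{172}, radial motions give Type \ding{174}, and the other nonconstant solutions give Type \ding{173}.

The map $G_\gamma$ goes back to Castro, Li and Urbano \cite{CLU} in the Legendrian case, whose global theory was developed by Haskins and Kapouleas \cite{HK}.
The proof in \cite{LZ} computes shape operators in adapted frames and treats steady and varying magnitudes separately.
In the varying case it uses the parameter $s$ given by $(|\gamma_1|,|\gamma_2|)=(\cos s,\sin s)$.
This parameter fails whenever $s$ turns back, so arcs are reflected and joined by means of an extension theorem of Harvey and Lawson \cite{HL}.
Zhang \cite{Z25} later verified the resulting formulas through Takahashi's theorem.

The simplest earlier treatment known to us is that of Li and Zhang in \cite{LZ26}.
In the spirit of Hsiang and Lawson \cite{HsL}, they show that $G_\gamma$ is minimal if and only if $\gamma$ is an unparametrized geodesic of the degenerate metric $|z_1|^{2k_1}|z_2|^{2k_2}g_{\mathbb S^3}$.
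Zhang \cite{Z26} gives a short derivation of this criterion in greater generality.
The geodesics are then described through three commuting integrals, the oscillation of $s$ between the turning values of an effective potential, and quadratures for the two arguments.

Our intermediate condition \eqref{crit} is that criterion in Euclidean form, and our two constants of motion are the parameters $C,\tilde C$ of \cite{LZ}. All of these are derived directly below.
What we add is the reduction to \eqref{ode}, after which the motion need not be described at all.
There is no constraint to preserve, $\gamma$ is automatically immersed, turning values play no role, and the three types are handled together.
The substitution \eqref{ansatz} is modelled on the Clairaut--Binet substitution for central forces and on Appell's central projection in mechanics, for which see \cite{Alb}.
Angles also serve as time in Otsuki's equation for rotational minimal hypersurfaces \cite{Ots} and in the construction of tori in \cite[Theorem 1.4]{Bre}.
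Getting global existence from conserved quantities is standard, and \cite[\S4]{ZZ} does so in a related problem for harmonic maps.

We derive \eqref{ode} in \S\ref{S2}, prove global existence in \S\ref{S3}, and finish the proof of Theorem \ref{main} in \S\ref{S4}.
The comments in \S\ref{S5} are not needed for the proof.
The separate theorems of \cite{LZ} on closing and embeddedness are not addressed here.

\section{Local Construction of Spiral Minimal Products}\label{S2}

Theorem \ref{main} is symmetric in the two factors, so in \S\S\ref{S2}--\ref{S4} we assume $k_2\geq1$.
Let $g_j$ be the metric induced by $f_j$.
Minimality of $f_j$ is equivalent to $\Delta_{g_j}f_j=-k_jf_j$, see \cite{Tak}.

Let $u$ be a smooth map from an interval to $\C^*=\C\setminus\{0\}$, and define $z$, $\gamma$, $Q$ as in \eqref{ansatz} and \eqref{ode}.
Since $|u|^2|u'|^2=\langle u,u'\rangle^2+\langle iu,u'\rangle^2$, we have
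\begin{equation}\label{speed}
|\gamma'|^2=\frac{|z|^2|z'|^2-\langle z,z'\rangle^2}{|z|^4}=\frac{Q}{|z|^4}>0 .
\end{equation}

\begin{lem}\label{local}
The map $G_\gamma$ is an immersion. It is minimal if and only if $u$ solves \eqref{ode}.
\end{lem}

\begin{proof}
Fix $(t,x,y)$ and consider the linear isometric embedding of $\C^2$ given by
$L(\zeta)=\big(\zeta_1f_1(x),\,\zeta_2f_2(y)\big)$.
Its image contains $G_\gamma=L\gamma$ and $\partial_tG_\gamma=L\gamma'$.
Each vector $df_j(X)$ is orthogonal to $f_j$ and $if_j$, hence so are its complex multiples.
Therefore the tangent vectors $(\gamma_1df_1(X),0)$ and $(0,\gamma_2df_2(Y))$ are orthogonal to $L(\C^2)$.
It follows that $G_\gamma$ is an immersion with induced metric
\begin{equation}\label{metric}
g=|\gamma'|^2dt^2+|\gamma_1|^2g_1+|\gamma_2|^2g_2 .
\end{equation}

Take normal coordinates for $g_1$ at $x$ and for $g_2$ at $y$.
By \eqref{metric} and $\Delta_{g_j}f_j=-k_jf_j$, at the chosen point
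\[
\sum_{\alpha,\beta}g^{\alpha\beta}\partial_\alpha\partial_\beta G_\gamma
=L\left(\frac{\gamma''}{|\gamma'|^2}-K(\gamma)\right),
\qquad\text{where }\
K(\zeta)=\left(\frac{k_1\zeta_1}{|\zeta_1|^2},\,\frac{k_2\zeta_2}{|\zeta_2|^2}\right).
\]
The mean curvature vector in the sphere is the component of this vector orthogonal to $G_\gamma$ and to the tangent space.
The vector lies in $L(\C^2)$, so it is already orthogonal to the directions of $M_1$ and $M_2$.
Thus minimality means
\begin{equation}\label{crit}
\gamma''-|\gamma'|^2K(\gamma)\in P,
\qquad
P=\operatorname{span}_\R\{\gamma,\gamma'\}=\operatorname{span}_\R\{z,z'\}.
\end{equation}

Now compute modulo $P$. We have $|z|\gamma''\equiv z''\equiv z''+z$ and $K(\gamma)/|z|=K(z)\equiv K(z)-k_1z$.
By \eqref{speed},
\begin{align*}
|z|\big(\gamma''-|\gamma'|^2K(\gamma)\big)
&\equiv z''+z-\frac{Q}{|z|^2}\big(K(z)-k_1z\big)\\
&=\left(0,\ u''+u-\frac{Q}{1+|u|^2}\Big(\frac{k_2}{|u|^2}-k_1\Big)u\right).
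\end{align*}
The first entries $e^{it}$ and $ie^{it}$ of $z$ and $z'$ are linearly independent over $\R$.
So a vector with first entry $0$ lies in $P$ only if it is zero, and \eqref{crit} is equivalent to \eqref{ode}.
\end{proof}

\begin{rem}
If $u$ is real, the same proof works with $L$ restricted to $\C\oplus\R$.
Then $f_2$ may be any minimal immersion into a unit sphere, as was observed in \cite{LZ}.
\end{rem}

\section{Global Construction of Spiral Minimal Products}\label{S3}

Equation \eqref{ode} is a real analytic autonomous system for $(u,u')\in\C^*\times\C$.
We use the standard facts that each initial value of such a system determines a unique maximal solution, that this solution is real analytic, and that it is defined on $\R$ if it stays in a compact subset of the domain \cite[Chapter 1]{CL}.

\begin{lem}\label{global}
Every maximal solution $u$ of \eqref{ode} is defined on $\R$, and $C=\langle iu,u'\rangle$ is constant.
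Moreover, $|\gamma'|$, $|\gamma_1|$ and $|\gamma_2|$ have a positive lower bound.
\end{lem}

\begin{proof}
Since $u''$ is a real multiple of $u$, we have $C'=\langle iu,u''\rangle=0$.
Hence, with $\rho=|u|^2$,
\[
Q'=2\langle u''+u,u'\rangle=Q\left(\frac{k_2}{\rho}-\frac{k_1+k_2}{1+\rho}\right)\rho' .
\]
So there is a constant $\tilde C>0$ with
\begin{equation}\label{integral}
Q=\frac{\tilde C\rho^{k_2}}{(1+\rho)^{k_1+k_2}}=\tilde C\,|\gamma_1|^{2k_1}|\gamma_2|^{2k_2}.
\end{equation}
As $k_2\geq1$, this gives
\begin{equation}\label{trap}
1+|u|^2+|u'|^2\ \leq\ Q\ \leq\ \tilde C\,|\gamma_2|^2\ \leq\ \tilde C\min\{1,|u|^2\}.
\end{equation}
Thus $(u,u')$ stays in the compact subset
$\{|u|^2\geq1/\tilde C,\ |u|^2+|u'|^2\leq\tilde C\}$
of $\C^*\times\C$, and $u$ is defined on $\R$.
Finally, \eqref{trap} gives $|\gamma_2|^2\geq1/\tilde C$ and $|z|^2\leq Q\leq\tilde C$.
By \eqref{speed}, the latter yields $|\gamma'|^2\geq|z|^{-2}=|\gamma_1|^2\geq1/\tilde C$.
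\end{proof}

\section{Steady and Varying Magnitudes}\label{S4}

For $r>0$ and $c\geq0$, let $u_{r,c}:\R\to\C^*$ be the solution of \eqref{ode} with
\[
u(0)=r,\qquad u'(0)=icr,
\]
and let $G_{r,c}$ be the spiral minimal product it generates.

These are the initial data of the curve $re^{ict}$, for which $Q=(1+r^2)(1+c^2r^2)$.
That curve solves \eqref{ode} if and only if $1-c^2=(1+c^2r^2)(k_2r^{-2}-k_1)$, that is,
\begin{equation}\label{steady}
c^2r^2\,\big(k_2+1-k_1r^2\big)=(k_1+1)r^2-k_2 .
\end{equation}
Since $k_1k_2<(k_1+1)(k_2+1)$, the set
\[
J=\big\{r>0:\ k_1r^2<k_2+1,\ \ (k_1+1)r^2>k_2\big\}
\]
is a nonempty open interval.
For $r\in J$, equation \eqref{steady} has exactly one root $c=c_r$ in $[0,\infty)$, and $c_r>0$.

\begin{thm}\label{types}
For $r\in J$, the product $G_{r,c}$ is of Type \ding{172} if $c=c_r$, of Type \ding{173} if $0<c\neq c_r$, and of Type \ding{174} if $c=0$.
Each class of geometrically the same products contains $G_{r,c}$ for at most countably many $r$.
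Consequently, Theorem \ref{main} holds.
\end{thm}

\begin{proof}
Write $u=u_{r,c}$.
We have $\arg\gamma_1=t$, $\arg\gamma_2=\arg u$ and $|\gamma_2|/|\gamma_1|=|u|$.
By Lemma \ref{global},
\[
(\arg u)'=\frac{\langle iu,u'\rangle}{|u|^2}=\frac{cr^2}{|u|^2}.
\]
So the product is singly spiral for $c=0$ and doubly spiral for $c>0$.
The same formula shows that $|u|$ is constant if and only if $u=re^{ict}$.
By \eqref{steady} and uniqueness, this happens if and only if $c=c_r$.
The first assertion follows.

Suppose that $G_\gamma$ and $G_{\hat\gamma}$ are geometrically the same.
Comparing the metrics \eqref{metric} along $M_2$ gives $|\hat\gamma_2|=|\gamma_2|\circ h$, hence $|\hat u|=|u|\circ h$.
So the set of critical values of $|u|$ depends only on the class.
This set is at most countable, because the analytic function $|u|$ is constant or has isolated critical points.
It contains $r$, because $\langle u,u'\rangle=0$ at $t=0$.
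This is the second assertion.

As $J$ is uncountable, each of the families $\{G_{r,c_r}\}_{r\in J}$, $\{G_{r,2c_r}\}_{r\in J}$ and $\{G_{r,0}\}_{r\in J}$ meets uncountably many classes.
They are of Types \ding{172}, \ding{173} and \ding{174} respectively.
Their curves are real analytic.
By Lemma \ref{global}, these curves have infinite length in both directions, and \eqref{metric} dominates a positive multiple of $dt^2+g_1+g_2$.
So $G_\gamma$ is complete when $g_1$ and $g_2$ are.
\end{proof}

\section{Further Comments}\label{S5}

\subsection{The two-parameter family of Li and Zhang}
The form \eqref{ansatz} loses nothing.
Any arc in $\mathbb S^3$ with $\gamma_1\gamma_2\neq0$ and $(\arg\gamma_1)'\neq0$ takes this form with $t=\arg\gamma_1$ and $u=\gamma_2/|\gamma_1|$.
Hence, for $k_2\geq1$, Lemmas \ref{local} and \ref{global} extend every local patch of \cite[\S3]{LZ} to a global analytic curve, which is the result of \cite[\S4]{LZ}.

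To match the constants, put $|u|=\tan s$.
Using $|u'|^2=(|u|')^2+C^2/|u|^2$, we can rewrite \eqref{integral} as
\[
(s')^2\tan^2s=D(s),\qquad
D(s)=\tilde C(\cos s)^{2k_1+2}(\sin s)^{2k_2+2}-1-(C^2-1)\cos^2s .
\]
Wherever $s'\neq0$, it follows that
\[
\frac{d}{ds}\big(\arg\gamma_1,\ \arg\gamma_2\big)=\pm\frac{(\tan s,\ C\cot s)}{\sqrt{D(s)}} .
\]
These are the pendulum equations of \cite[\S3]{LZ}, with the same $C$ and $\tilde C$.

\subsection{The case $k_2=0$}
Exchanging the factors was only a convenience.
If $k_2=0$, delete the terms with coefficient $k_2$ and let $u$ take values in all of $\C$.
The proofs of Lemma \ref{local} and of \eqref{integral} are unchanged.
The bound $1+|u|^2+|u'|^2\leq Q\leq\tilde C$ again gives existence on $\R$.
Real initial data give real solutions, by uniqueness and invariance under conjugation.
So the curves of \cite{LZ} with $C=k_2=0$, which reach the circle $\gamma_2=0$, need no separate treatment.
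If also $k_1=0$, then \eqref{ode} says $z''+z=0$, and $\gamma$ runs along a great circle, as in \cite[\S8.2]{LZ}.

\end{document}
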